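# Short proofs of asymptotic optimality for CuSum tests with an estimated post-change density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liang and Veeravalli introduced two CuSum tests that estimate an unknown post-change density, and showed that both are first-order asymptotically optimal. We give short, self-contained proofs of both optimality theorems under weaker hypotheses. We also prove the lower bound for arbitrary stopping rules, which is usually quoted. No renewal theory or overshoot lemma is needed. The second theorem also asserts a rate of convergence, which is false as printed when the log-likelihood ratio has very heavy tails. We prove this rate in exactly the cases in which it is true.

## 1. Setting and results

The observations $X_1,X_2,\dots$ are independent, and $\mathcal F_n=\sigma(X_1,\dots,X_n)$. Under $P_\nu$ they have density $p_0$ before time $\nu$ and density $p_1$ from time $\nu$ on. Under $P_\infty$ they all have density $p_0$. Put
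$$Z_n=\log\frac{p_1(X_n)}{p_0(X_n)},\qquad I=E_1Z_1=D(p_1\|p_0)\in(0,\infty).$$
For a stopping time $\tau\ge1$, Lorden's worst-case delay and its optimal value are
$$\mathrm{WADD}(\tau)=\sup_{\nu\ge1}\operatorname{ess\,sup}E_\nu[(\tau-\nu+1)^+\mid\mathcal F_{\nu-1}],\qquad J(\alpha)=\inf_{E_\infty\tau\ge1/\alpha}\mathrm{WADD}(\tau).$$
We write $L=|\log\alpha|$ and let $\alpha\to0$. An *estimator* is a fixed measurable rule that turns a finite sample into a probability density.

### The NGLR-CuSum test

Let $\hat p^{\,n,k}_{-i}$ be the estimate computed from $X_k,\dots,X_n$ with $X_i$ left out. For a threshold $b$ and a window size $m_b$, define
$$G_{k,n}=\sum_{i=k}^n\log\frac{\hat p^{\,n,k}_{-i}(X_i)}{p_0(X_i)},\qquad \hat\tau=\inf\Big\{n>1:\max_{(n-m_b)^+<k<n}G_{k,n}\ge b\Big\}.$$

**Theorem 1.** *Assume the following.*

- **(A1)** $\liminf_{b\to\infty} m_b/b>1/I$.
- **(A2)** $\Delta_n:=\frac1n\sum_{i=1}^n\log\big(p_1(X_i)/\hat p^{\,n,1}_{-i}(X_i)\big)\to0$ *in $P_1$-probability.*
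- **(A3)** *For some $\varsigma>0$, all $k$ and all large $b$,* $E_\infty\max_{n:\,k<n<k+m_b}e^{G_{k,n}}\le b^\varsigma$.

*Let $b\sim L$ solve $b-\varsigma\log b=L+\log8$. Then $E_\infty\hat\tau\ge8/\alpha$ for small $\alpha$, and*
$$\mathrm{WADD}(\hat\tau)\sim J(\alpha)\sim L/I.$$

This contains Theorem III.3 of Liang and Veeravalli [LV]. Their window and product conditions give (A1) and (A3). Their assumption $E_1\Delta_n^2\le C_2n^{-\beta_2}$, with $\beta_2>0$, gives (A2). Their other assumptions are not needed.

### The NWLA-CuSum test

For $n>w$, let $\hat p_n$ be the estimate computed from $X_{n-w},\dots,X_{n-1}$. Define
$$Y_n=\log\frac{\hat p_n(X_n)}{p_0(X_n)},\qquad W_w=0,\quad W_n=W_{n-1}^++Y_n,\qquad \bar\tau=\inf\{n>w:W_n\ge b\}.$$
Let
$$D_n=D(p_1\|\hat p_n)\ge0,\qquad \varepsilon_w=E_1D_n,\qquad r(x)=E_1(Z_1-x)^+.$$
Since $I<\infty$, we have $r(x)\downarrow0$ as $x\to\infty$.

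**Theorem 2.** *Let $b=L$. Then $E_\infty\bar\tau\ge1/\alpha$, and the following hold.*

**(a)** *If $w=w(\alpha)$ satisfies $w=o(L)$ and $\varepsilon_w\to0$, then $\mathrm{WADD}(\bar\tau)\sim J(\alpha)\sim L/I$.*

**(b)** *Let $w\sim L^\kappa$ with $0<\kappa<1$, and suppose $\varepsilon_w=O(w^{-\beta})$ with $\beta>0$. Put $\rho=\min\{\kappa\beta,1-\kappa\}$. Then*
$$\mathrm{WADD}(\bar\tau)\le\frac LI\big(1+O(L^{-\rho})\big)\tag{R}$$
*holds if and only if*
$$r(x)=O(x^{-\rho})\quad\text{as }x\to\infty.\tag{T}$$

Theorem IV.6 of [LV] asserts first-order optimality and (R) in the setting of (b), under an additional second-moment bound on the estimation error. It does not list (T).

Condition (T) is mild. It follows from $E_1(Z_1^+)^{1+\rho}<\infty$, so it holds whenever $Z_1$ has finite variance. It cannot be omitted, however: Section 6 gives an example that meets the assumptions of [LV] and in which no stopping rule attains (R). Thus Theorem 2 proves the optimality claim of [LV] with no added hypothesis, and proves the rate claim whenever that claim is true.

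## 2. Previous work and what is new

Lorden [Lo] proved that $J(\alpha)\sim L/I$. The standard proof of the lower bound is Lai's [La]. It selects a time window with small conditional false-alarm probability, splits according to the size of the likelihood ratio, and applies a maximal law of large numbers. The recent proof of Ram and Ramdas [RR] has the same structure.

For the two tests above, the proofs I know are those of [LV] and of its preliminary version [LV0], which treats the first test. The analysis of the second test adapts the parametric work of Xie, Moustakides and Xie [XMX]. It uses Wald's identity for $w$-dependent variables, following Janson [J], and a separate overshoot estimate.

Later analyses of related tests control the overshoot through extra assumptions. Halme, Veeravalli and Koivunen [HVK] use Gaussian data. Halme, Poor and Koivunen [HPK] assume that the increments have uniformly bounded conditional mean residual life, and obtain a smaller remainder for a different, mixture-based test. Neither covers the theorems above.

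The simplifications are as follows.

| Step | In [LV] | Here |
|---|---|---|
| Lower bound | Quoted from [La] | Jensen's inequality and a geometric series |
| False alarms | Two arguments: window counting with a quoted lemma, and optional stopping of a Shiryaev–Roberts statistic | One union bound for both tests |
| NGLR delay | An induction on conditional probabilities and a three-case balancing of error rates | The weak law and a geometric waiting time |
| NWLA delay | Three auxiliary lemmas, a dependent Wald identity, an overshoot bound and a quadratic inequality | One telescoping sum |

To my knowledge, the new ingredients are the discounting proof of Lemma 3, the first-passage bound of Lemma 5, and the necessity of (T).

Several ideas are borrowed:

- Combining Jensen's inequality with Wald's identity goes back to Wald's sample-size bound [W].
- Lemma 4 is essentially the false-alarm half of [Lo, Theorem 2]. Its one-line proof may be folklore.
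- The blocks in Section 4 are those of [La], also used in [LV].
- The potential in Lemma 5 comes from variable drift analysis; see [KUW] and the survey [Le].
- Shifting a stopping time by $w$ to gain independence is the idea behind [J] and [XMX].

Besides the weak law of large numbers and the inequalities of Markov and Jensen, we use only two textbook facts.

- *Wald's identity.* If $\xi_i$ are adapted, identically distributed, integrable and each independent of the past, and $T$ is a stopping time of finite mean, then $E\sum_{i\le T}\xi_i=E\xi_1\,ET$.
- *Ville's inequality.* A nonnegative supermartingale started at $1$ reaches $[e^b,\infty)$ with probability at most $e^{-b}$.

## 3. Two lemmas on stopping rules

**Lemma 3.** *If $\mathrm{WADD}(\tau)\le d<\infty$, then $E_\infty\tau\le d\,e^{Id+1}$.*

*Proof.* Fix $k$ with $P_\infty(\tau\ge k)>0$ and put $T_k=\tau-k+1$. The event $\{\tau\ge k\}$ lies in $\mathcal F_{k-1}$, where $P_k$ and $P_\infty$ agree. In particular $E_k[T_k\mid\tau\ge k]\le d$. Change measure on each event $\{\tau=n\}$, then apply Jensen's inequality and Wald's identity. With $e^{-\infty}=0$, this gives
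$$E_\infty[e^{-T_k/d}\mid\tau\ge k]\ \ge\ E_k\Big[\exp\Big(-\sum_{i=k}^{\tau}\big(Z_i+\tfrac1d\big)\Big)\,\Big|\,\tau\ge k\Big]\ \ge\ e^{-Id-1}.\tag{1}$$
On the other hand,
$$\sum_{k}P_\infty(\tau\ge k)\,E_\infty[e^{-T_k/d}\mid\tau\ge k]=E_\infty\sum_{k\le\tau}e^{-(\tau-k+1)/d}\le\sum_{j\ge1}e^{-j/d}\le d.\tag{2}$$
Insert (1) into (2) and use $\sum_kP_\infty(\tau\ge k)=E_\infty\tau$. ∎

So a rule with $E_\infty\tau\ge1/\alpha$ and finite delay $d$ satisfies $L\le Id+1+\log d$. Either $d>L/I$ or $\log d\le\log(L/I)$. For $L\ge I$, both cases give
$$J(\alpha)\ \ge\ \frac{L-1-\log(L/I)}{I}\ \sim\ \frac LI.\tag{3}$$

**Lemma 4.** *Let $A_k\in\sigma(X_k,X_{k+1},\dots)$ satisfy $P_\infty(A_k)\le a$ for every $k$. Suppose that whenever $\tau<\infty$, some $A_k$ with $k\le\tau$ occurs. Then $E_\infty\tau\ge1/a$.*

*Proof.* We may assume that $P_\infty(\tau<\infty)=1$. The event $\{\tau\ge k\}\in\mathcal F_{k-1}$ is independent of $A_k$, so
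$$1\le\sum_kP_\infty(\{\tau\ge k\}\cap A_k)\le a\sum_kP_\infty(\tau\ge k)=a\,E_\infty\tau.\qquad∎$$

## 4. Proof of Theorem 1

*False alarms.* Take $A_k=\{G_{k,n}\ge b\text{ for some }k<n<k+m_b\}$. By (A3) and Markov's inequality, $P_\infty(A_k)\le b^\varsigma e^{-b}=\alpha/8$. Lemma 4 gives $E_\infty\hat\tau\ge8/\alpha$.

*Delay.* By the weak law and (A2),
$$\frac{G_{1,n}}n=\frac1n\sum_{i=1}^nZ_i-\Delta_n\to I\quad\text{in $P_1$-probability.}$$
Fix $\lambda$ with $1/I<\lambda<\liminf m_b/b$ and put $n=\lceil\lambda b\rceil$. Then $2\le n\le m_b$ for large $b$. Since $b/n\le1/\lambda<I$, we also have $\pi_b:=P_1(G_{1,n}\ge b)\to1$.

Cut $X_\nu,X_{\nu+1},\dots$ into consecutive blocks of length $n$. Call the block starting at $k$ *successful* if $G_{k,k+n-1}\ge b$. The test has stopped by the end of the first successful block. Under $P_\nu$, each block is successful with probability $\pi_b$, independently of the other blocks and of $\mathcal F_{\nu-1}$. Hence
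$$\mathrm{WADD}(\hat\tau)\le n/\pi_b\sim\lambda L.$$
Letting $\lambda\downarrow1/I$ gives $\limsup\mathrm{WADD}(\hat\tau)/L\le1/I$. Since $\mathrm{WADD}(\hat\tau)\ge J(\alpha)$, the bound (3) completes the proof. ∎

The same proof shows that the term $\log8$ in the threshold is not needed to obtain $E_\infty\hat\tau\ge1/\alpha$.

## 5. Proof of Theorem 2

Unrolling the recursion for $W_n$ gives
$$\bar\tau=\min_{k\ge1}N_k,\qquad N_k=\inf\Big\{n\ge k+w:\sum_{i=k+w}^nY_i\ge b\Big\}.$$
The time $N_k$ depends only on $X_k,X_{k+1},\dots$.

*False alarms.* Since $\hat p_i$ is an $\mathcal F_{i-1}$-measurable density, $E_\infty[e^{Y_i}\mid\mathcal F_{i-1}]\le1$. Ville's inequality gives $P_\infty(N_k<\infty)\le e^{-b}$. Lemma 4 with $A_k=\{N_k<\infty\}$ gives $E_\infty\bar\tau\ge e^b=1/\alpha$.

*Delay.* We have $(\bar\tau-\nu+1)^+\le N_\nu-\nu+1$. Under $P_\nu$, the right side is independent of $\mathcal F_{\nu-1}$ and has the law of $N_1$ under $P_1$. Therefore
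$$\mathrm{WADD}(\bar\tau)\le E_1N_1.\tag{4}$$

To bound $E_1N_1$, define
$$v(x)=I-r(x/2)-e^{-x/2}.$$
This function is continuous and increases to $I$. Fix $c>0$ with $v(c)\ge I/2$, and let
$$h(x)=\int_0^x\frac{du}{v(u\vee c)}\qquad(x\ge0).$$
Then $h$ is nonnegative, concave and Lipschitz, and it does not depend on $b$, $w$ or the estimator. One may think of $v(x)$ as a speed at distance $x$ from a target, and of $h(x)$ as the travel time.

**Lemma 5.** *If $b>0$ and $\varepsilon_w<I/2$, then*
$$E_1N_1\le\frac{w+h(b+c)}{1-2\varepsilon_w/I}.$$

*Proof.* All expectations are under $P_1$. The variable $Y_n$ is integrable because $I$ and $\varepsilon_w$ are finite. Since $\hat p_n$ is a density,
$$E[Y_n\mid\mathcal F_{n-1}]=I-D_n,\qquad E[e^{Y_n-Z_n}\mid\mathcal F_{n-1}]\le1.$$
The inequality $(s+t)^+\le s^++e^t$ gives $(Y_n-x)^+\le(Z_n-x/2)^++e^{Y_n-Z_n-x/2}$. As $Y_n\wedge x=Y_n-(Y_n-x)^+$, every $\mathcal F_{n-1}$-measurable $x\ge0$ satisfies
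$$E[Y_n\wedge x\mid\mathcal F_{n-1}]\ge v(x)-D_n.\tag{5}$$

Let $R_n=\big(b+c-\sum_{i=w+1}^nY_i\big)^+$, so that $R_w=b+c$. For $n>w$, on the event $\{N_1\ge n\}$ we have $R_{n-1}>c$ and $R_{n-1}-R_n=Y_n\wedge R_{n-1}$. On this event, concavity of $h$ and (5) give
$$E[h(R_{n-1})-h(R_n)\mid\mathcal F_{n-1}]\ \ge\ \frac{E[Y_n\wedge R_{n-1}\mid\mathcal F_{n-1}]}{v(R_{n-1})}\ \ge\ 1-\frac{2D_n}I.$$
Let $N=N_1\wedge t$ for an integer $t>w$. Multiply by $\mathbf 1\{N\ge n\}$, take expectations and sum over $n>w$. The left side telescopes, and $h\ge0$, so
$$h(b+c)\ \ge\ EN-w-\frac2I\sum_{n>w}E\big[D_n\mathbf 1\{N\ge n\}\big].$$

Now $D_n$ is nonnegative and depends only on $X_{n-w},\dots,X_{n-1}$. It is therefore independent of the larger event $\{N\ge n-w\}\in\mathcal F_{n-w-1}$. Hence
$$\sum_{n>w}E\big[D_n\mathbf 1\{N\ge n\}\big]\le\sum_{n>w}\varepsilon_w\,P_1(N\ge n-w)=\varepsilon_w\,EN.$$
Thus $(1-2\varepsilon_w/I)\,EN\le w+h(b+c)$. Let $t\to\infty$. ∎

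*Proof of (a).* Since $v\to I$, we have $h(L+c)\sim L/I$. By (4) and Lemma 5, $\mathrm{WADD}(\bar\tau)\le(1+o(1))L/I$. Since $\mathrm{WADD}(\bar\tau)\ge J(\alpha)$, the bound (3) completes the proof. ∎

*Proof that (T) implies (R).* Under (T), $1/v(u)=1/I+O(u^{-\rho})$ as $u\to\infty$. Since $\rho<1$, it follows that $h(L+c)=L/I+O(L^{1-\rho})$. By (4) and Lemma 5,
$$\mathrm{WADD}(\bar\tau)\le\Big(\frac LI+O(L^{1-\rho})+O(L^\kappa)\Big)\big(1+O(L^{-\kappa\beta})\big)=\frac LI\big(1+O(L^{-\rho})\big).\qquad∎$$

## 6. The tail condition is necessary

Nothing above depends on this section. It proves the "only if" part of Theorem 2(b), in a form that applies to every stopping rule.

**Proposition 6.** *Let $0<\rho<1$ and $C>0$. Suppose that for every small $\alpha$ some rule $\tau$ satisfies $E_\infty\tau\ge1/\alpha$ and $\mathrm{WADD}(\tau)\le d:=L/I+CL^{1-\rho}$. Then (T) holds.*

*Proof.* Let $\alpha\le1/2$, $q=(1-\alpha)p_0+\alpha p_1$ and $I'=D(p_1\|q)$. Since $\log(p_1/q)(X_1)\le (Z_1\wedge L)-\log(1-\alpha)$,
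$$0\le I'\le I-r(L)+2\alpha.\tag{6}$$
Let $Q_k$ be the law under which the observations have density $p_0$ before time $k$ and density $q$ from time $k$ on. The argument for (1), with $Q_k$ in place of $P_\infty$, gives
$$E_{Q_k}[e^{-T_k/d}\mid\tau\ge k]\ge e^{-I'd-1}.$$

To sample from $Q_k$, start with a $P_\infty$-sequence. Replace each of $X_k,X_{k+1},\dots$, independently with probability $\alpha$, by a fresh draw from $p_1$. Let $k+M-1$ be the time of the first replacement. The new value of $T_k$ either equals the old one or is at least $M$. Also $M$ is independent of $\mathcal F_{k-1}$, and $Ee^{-M/d}\le\alpha\sum_{j\ge1}e^{-j/d}\le\alpha d$. Therefore
$$e^{-I'd-1}\le E_\infty[e^{-T_k/d}\mid\tau\ge k]+\alpha d.$$

By Lemma 3, $E_\infty\tau$ is finite. Average over $k$ with weights $P_\infty(\tau\ge k)/E_\infty\tau$ and use (2). This gives $e^{-I'd-1}\le2\alpha d$. Taking logarithms and using (6),
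$$d\,r(L)\le Id-L+2\alpha d+1+\log(2d)=O(L^{1-\rho}).$$
Since $d\ge L/I$, we obtain $r(L)=O(L^{-\rho})$. ∎

**Example.** On $(0,1)$, let $p_1=1$ and $p_0(x)=K\exp(-x^{-9/10})$, where $K$ is the normalizing constant. Then $Z_1=X_1^{-9/10}-\log K$. So $0<I<\infty$, and $r(x)=9(x+\log K)^{-1/9}$ for large $x$.

The assumptions of [LV] on the estimation of $p_1$ do not involve $p_0$. They hold with $\beta=1/2$, for instance for the perfect estimator $\hat p_n=p_1$. With $\kappa=1/2$, the printed theorem asserts (R) with $\rho=1/4$. Since $1/9<1/4$, Proposition 6 shows that no family of rules with $E_\infty\tau\ge1/\alpha$ attains this bound.

The step that fails in [LV] is in the proof of their Lemma IV.5. There the true log-likelihood ratio of the observation that crosses the threshold is taken to have mean $I$, although crossing biases it towards large values. By Theorem 2(a), first-order optimality is unaffected.
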